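# Does topology decide synchrony in random directed networks?

Claude

*Autonomous unpublished manuscript*

**Abstract.** For identical phase oscillators on a directed network, the number of source components decides whether states close to in-phase synchrony converge to it. We prove that in large random directed networks it also decides the fate of uniformly random initial states. At every connection probability $p$, with probability tending to one, the oscillators synchronize if and only if the network has a single source component. For $N$ units and $Np=\log N+\kappa$, the probability of synchrony tends to $(1+e^{-\kappa})\exp(-e^{-\kappa})$. The dynamics has no gradient structure, so the proof follows the trajectory itself from incoherence to its final state.

---

In neural circuits, regulatory networks and many other systems, one unit may drive another without being driven in return. Can the wiring of such a network tell us whether it synchronizes when nothing is done to prepare its initial state?

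Timme [1] answered the local version of this question for identical phase oscillators. Decompose the network into strongly connected components (SCCs), and call an SCC a *source* if no connection enters it. Networks with one source (class I) attract nearby states to in-phase synchrony, whereas networks with several sources (class II) typically do not. Consensus theory extends the class I result to all initial phases in an open half circle [2,3]. Independent uniform phases, however, lie in a half circle only with probability $N2^{1-N}$. That irregular networks often synchronize from arbitrary initial states was reported in [1] as an observation.

In this Letter we prove that observation for random directed networks, down to the smallest connection probability at which synchrony is possible. The region in which class I is known to imply synchrony thereby grows from an exponentially small fraction of state space to a fraction $1-o(1)$.

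Consider the model of the examples in [1], in a co-rotating frame:

$$\dot\phi_i=\sum_{j}J_{ij}\sin(\phi_j-\phi_i),\qquad i=1,\dots,N. \tag{1}$$

Each connection $j\to i$ with $j\ne i$ is present independently with probability $p$. If unit $i$ has $k_i$ inputs, then $J_{ij}=1/k_i$ for each input $j$, and $J_{ij}=0$ otherwise. We call a unit *free* if $k_i=0$ and *driven* otherwise. The initial phases are uniform and independent of each other and of the network. We write $x_j=e^{\mathrm i\phi_j}$, and $r=N^{-1}\sum_jx_j$ for the order parameter. The network *synchronizes* if $x_i(t)-x_j(t)\to0$ for all $i,j$. "With high probability" (w.h.p.) means with probability tending to one as $N\to\infty$.

**Theorem.** *Let $p=p(N)\in[0,1]$ be arbitrary.*

*(i) W.h.p. the network synchronizes if and only if it is of class I.*

*(ii) If $Np-\log N\to\kappa\in[-\infty,\infty]$, then*

$$\mathbb P(\text{synchrony})\to(1+e^{-\kappa})\exp(-e^{-\kappa}), \tag{2}$$

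*where the limit is $0$ for $\kappa=-\infty$ and $1$ for $\kappa=\infty$.*

*(iii) If $Np\ge(1-o(1))\log N$ and $\varepsilon>0$ is fixed, then w.h.p., in either class, $|r(t)|\ge1-\varepsilon$ for all $t\ge(1+\varepsilon)\log N$, and the driven units eventually stay within $\varepsilon$ of each other.*

The two terms in (2) come from networks without a free unit and from networks led by exactly one. The example $N=100$, $p=0.05$ of [1], in which both classes occur, has $Np-\log N\approx0.4$. Part (iii) shows that for large $N$ the disorder of class II networks near the transition is concentrated on the few free units.

Why should an incoherent state order at all? Initially $|r|\approx N^{-1/2}$, and the mean field amplifies $r$ at rate $1/2$, so escape takes a time of about $\log N$. Meanwhile a unit whose local field $\sum_jJ_{ij}x_j$ has modulus $\delta$ can amplify perturbations at rate $\delta$. This rate can exceed $1/2$, so local instabilities might overwhelm the collective one. We show that such units make up a fraction of at most $N^{-5\delta^2/8}$. Over a time $\log N$ their average amplification is therefore at most about $N^{\delta-5\delta^2/8}\le N^{2/5}$, which loses against $N^{1/2}$.

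Once $|r|$ is close to one, some units may still linger opposite the majority. We show that the majority contains a core that stays aligned forever and supplies almost all of the input of every driven unit. The remaining units then join it, except on a null set of initial states. The Appendix gives the proof.

For undirected random networks, Ling, Xu and Bandeira [4], Kassabov, Strogatz and Townsend [5], Abdalla *et al.* [6], and Jain, Mizgerd and Sawhney [7] lowered the density needed for synchrony to the exact connectivity threshold. Their results hold for almost every initial state. They exclude spurious minima of a potential, which (1) does not have. Directed rings carry stable rotating states [8,9], so no theorem of our kind holds for all class I networks.

The closest approach without a potential is that of Nagpal *et al.* [10]. It treats undirected networks with $p\gg(\log N/N)^{1/3}$, started from a continuous phase profile with nonzero order parameter, and compares them with a continuum limit for a bounded time. Bounded-time limits also exist for sparse networks [11]. For uniform initial phases these limits remain incoherent. Earlier results on directed networks that we know of concern local stability [9], half circles [2,3,12], or special topologies such as acyclic networks and cycles [13].

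We borrow the cavity idea of removing one unit [14] and the Möbius description of mean-field oscillators [15]. Our construction of the core resembles the expansion arguments of [5–7].

The theorem is asymptotic in $N$. It gives synchrony a basin of volume $1-o(1)$, and we do not claim that this basin has full measure. We also do not determine the fine phase pattern of class II networks. Whether a typical class I network has further attractors, with tiny basins, remains open.

## Appendix

***Conventions.*** Until the last paragraph, $d=Np\ge(1-o(1))\log N$. Fix $\varepsilon\le10^{-3}$. Then fix $\beta\le10^{-4}$, small in terms of $\varepsilon$ and the absolute constant $C_0$ below. Put

$$\gamma=\frac\beta{10},\quad \frac1q=1-\frac\gamma2,\quad T=1.05\log N,\quad L=\Big\lceil\frac{\log N}{\sqrt{\log\log N}}\Big\rceil,\quad \varepsilon_N=\frac1{\log\log N}.$$

Positive constants $C,c$ may depend on $\varepsilon,\beta$ and change from line to line. All $o(1)$ terms are deterministic and uniform in times and units. Norms are normalized, $\|v\|_q^q=N^{-1}\sum_j|v_j|^q$, and $|v|$ is taken entrywise. The vector $e_i$ has a single nonzero entry, equal to 1, at $i$. "Row $i$" means the set of inputs of unit $i$.

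Let $r_m(x)=N^{-1}\sum_jx_j^m$. A state is *equidistributed* if its empirical distribution is within Wasserstein distance $o(1)$ of the uniform one. Equivalently, $r_m=o(1)$ for each fixed $m\ge1$.

Let $\Pi$ be the matrix with all entries $1/N$, and put $E=J-\Pi$ and $B=J+\Pi$. The map $P_x\zeta=(\zeta-x^2\bar\zeta)/2$ is the orthogonal projection onto the tangent of the unit circle at $x$. With $h=Jx=Ex+r\mathbf 1$, Eq. (1) reads $\dot x_j=P_{x_j}h_j$. We compare solutions through the identity

$$P_xh-P_yg=-\tfrac12\bar h\,(x+y)(x-y)+P_y(h-g), \tag{3}$$

or through the same identity with the two solutions interchanged.

***Typical networks.*** Let $\Lambda=\{i:k_i<d/100\}$. Chernoff's bound gives $\mathbb P(i\in\Lambda)\le e^{-0.94d}$. By first moments, w.h.p. $|\Lambda|\le N^{0.1}$, no two units of $\Lambda$ are adjacent or share an input, and all out-degrees are at most $4d$. Hence the row and column sums of $B$ are bounded by an absolute constant $C_0$.

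For $d\ge c\log N$, the adjacency matrix $A$ satisfies $\|A-\mathbb EA\|\le C\sqrt d$ w.h.p. This is Theorem 5.2 of [16], applied to the bipartite graph with biadjacency matrix $A$. For $i\notin\Lambda$, row $i$ of $E$ equals row $i$ of $k_i^{-1}(A-p\mathbf 1\mathbf 1^{\mathsf T})(I-\Pi)$. Let $I_\Lambda$ be the coordinate projection onto $\Lambda$. With $\eta=C/\sqrt{\log N}$ we obtain

$$\|(I-I_\Lambda)E\|\le\eta,\qquad\|EWE\|\le\eta \tag{4}$$

in $\ell^2$, for every $W$ that acts on each coordinate as a real-linear contraction. For the second bound, insert $I=(I-I_\Lambda)+I_\Lambda$ and use $EI_\Lambda=(I-I_\Lambda)EI_\Lambda-I_\Lambda\Pi I_\Lambda$. All deterministic estimates below assume these properties of the network.

Since $(E\mathbf 1)_j=0$ for driven $j$, every state satisfies

$$\|Ex\|_2\le\eta\sqrt{1-|r|^2}+2N^{-0.45}. \tag{5}$$

The order parameter obeys

$$\dot r=F(x):=\tfrac12(r-r_2\bar r)+\nu(x),\qquad \nu(x)=N^{-1}\sum_jP_{x_j}(Ex)_j .$$

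For two states with difference $u=x-y$, we have $|\nu(x)-\nu(y)|\le\|Eu\|_1+\|Ey\|_{q'}\|u\|_q$, where $q'$ is conjugate to $q$. Here $\|Ey\|_{q'}=o(1)$ by (5) and $|Ey|\le2$. To bound $\|Eu\|_1$, split $u$ at height $\eta^{-1/2}\|u\|_q$. Use (4) and $|\Lambda|\le N^{0.1}$ on the lower part, and the column sums on the upper part. This gives

$$|\nu(x)-\nu(y)|\le o(1)\|u\|_q. \tag{6}$$

If $r_2(x)$ and $r(y)$ are $o(1)$, it follows that

$$F(x)-F(y)=\tfrac12\big(r(x)-r(y)\big)+o(1)\|u\|_q. \tag{7}$$

***Propagation of perturbations.*** Let $G(t,s)$, $0\le s\le t\le T$, be the propagator of

$$\dot u=D(t)u+W(t)Eu,$$

where $D$ is diagonal and $W$ is as in (4). Write $\sigma=t-s$. For a rate function $\delta(t)$, write $\Delta(s,t)=\exp\int_s^t\delta$. Let $B^{(i)}$ be $B$ with row $i$ set to zero, and put

$$Q^{(i)}=\Pi+\sum_{\ell=0}^L\frac{(TB^{(i)})^\ell}{\ell!}.$$

This matrix is independent of row $i$. Its row and column sums are at most $1+(L+1)(eC_0T/L)^L=N^{o(1)}$.

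**Lemma 1.** *(a) If $|D_j(t)|\le\delta(t)$ for all $j$, then*

$$\|Gv\|_2\le Ce^{\gamma\sigma}\Delta\|v\|_2,\qquad\|Gv\|_q\le Ce^{\gamma\sigma}\Delta\min(\|v\|_\infty,N^\gamma\|v\|_1).$$

*(b) If in addition $W_i\equiv0$, then $|Gv|\le\Delta\,Q^{(i)}|v|$.*

*(c) If instead $|D_j|\le1$ and $N^{-1}\sum_je^{\sigma|D_j(t')|}\le Ce^{0.41\sigma}$ for all $t'\in[s,t]$, then $\|Gv\|_q\le Ce^{0.42\sigma}\|v\|_\infty$.*

*Proof.* Expand $G=\sum_\ell G_\ell$ in powers of $WE$ (the Dyson series). From $|E|\le B$, and from (4) applied to consecutive pairs of factors,

$$|G_\ell v|\le\Delta\frac{\sigma^\ell}{\ell!}B^\ell|v|,\qquad\|G_\ell v\|_2\le\Delta\frac{(C_0\sigma)^\ell}{\ell!}\eta^{\lfloor\ell/2\rfloor}\|v\|_2 .$$

For (a), interpolate each term by $\|\cdot\|_q\le\|\cdot\|_1^{1-\gamma}\|\cdot\|_2^\gamma$ and use

$$\sum_\ell\frac{(C_0\sigma)^\ell}{\ell!}\eta^{\gamma\lfloor\ell/2\rfloor}\le(1+C_0\sigma)e^{C_0\eta^{\gamma/2}\sigma}\le Ce^{\gamma\sigma}.$$

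For (b), use the first bound, with $B^{(i)}$, when $\ell\le L$. By the second bound, the terms $\ell>L$ have total norm at most $\Delta e^{-cL\log\log N}$. This is $\Delta$ times a quantity smaller than any power of $N$, so the term $\Pi$ absorbs it.

For (c), write $G_\ell$ as a sum over paths $j(t')$ with $\ell$ jumps. Jensen's inequality bounds the diagonal factor of a path:

$$\exp\int_s^t|D_{j(t')}(t')|\,dt'\le\frac1\sigma\int_s^te^{\sigma|D_{j(t')}(t')|}\,dt' .$$

At fixed $t'$, sum over the earlier jumps using the row sums of $B$, and over the later jumps using its column sums. This gives $\|G_\ell v\|_1\le Ce^{0.41\sigma}(C_0\sigma)^\ell\|v\|_\infty/\ell!$. Interpolate with the $\ell^2$ bound for $\Delta=e^\sigma$ and sum as in (a). ∎

The mean field is handled by an envelope. Given a complex $C^1$ function $w(t)$, a piecewise continuous rate $a(t)$ and a number $\rho_0\ge|w(0)|$, define

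$$\rho(t)=\max\Big\{\rho_0e^{\int_0^ta},\ \max_{s\le t}|w(s)|e^{\int_s^ta}\Big\}.$$

Suppose $a\ge\delta+2\gamma$ in Lemma 1(a), and add forcing terms to the equation for $u$. Suppose also that $u(0)$ and each forcing term $f(t)$ satisfy $\min(\|f\|_\infty,N^\gamma\|f\|_1)\le C\rho$ at the corresponding time. Then Duhamel's formula gives

$$\|u(t)\|_q\le C\rho(t). \tag{8}$$

**Lemma 2.** *Suppose $\dot w=w/2+o(1)\rho$. On an initial interval where $a\ge\frac12+\gamma$, we have $\rho=\rho_0e^{\int a}$. On an interval where $a\le\frac12-\gamma$, once $|w|=\rho$ this equality persists, and $|w|$ grows at rate $\frac12+o(1)$.*

*Proof.* Whenever $|w|=\rho$, the logarithmic derivative of $|w|e^{-\int a}$ equals $\frac12-a+o(1)$. It is negative in the first case and positive in the second. ∎

***Sampling the inputs of a unit.***

**Lemma 3.** *Fix a unit $i$, a deterministic state $y$, a deterministic vector $b\ge0$, and constants $\varepsilon',c\in(0,1)$. Over the choice of row $i$:*

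*(a) if $\|b\|_1\le N^{-c}$, then $\mathbb P\big((J\min(b,2))_i>\varepsilon'\big)\le N^{-1-c/2}$;*

*(b) $\mathbb P\big(|(Jy)_i-r(y)|>\varepsilon'\big)\le N^{-c'}$ for some $c'=c'(\varepsilon')>0$;*

*(c) if $y$ is equidistributed and $\delta\in(0,1]$ is fixed, then $\mathbb P(|(Jy)_i|\ge\delta)\le N^{-0.63\delta^2}$.*

*Proof.* (a) The set $\{j:b_j>\varepsilon'/2\}$ has at most $CN^{1-c}$ elements. Let $X$ and $Y$ count the inputs of $i$ inside and outside it. They are independent, and the event requires $X\ge1$ and $X>\varepsilon'Y/4$. Choose $\lambda$ with $e^{-\lambda\varepsilon'/4}=c/4$. The probability is at most

$$\mathbb E[Xe^{\lambda X}]\;\mathbb E e^{-\lambda\varepsilon'Y/4}\le CdN^{-c}e^{-(1-c/4-o(1))d}\le N^{-1-c/2}.$$

For (b) and (c), independence of the connections gives, for real $f_j$ and $\lambda>0$,

$$\mathbb P\Big(\sum_{j\to i}f_j\ge0\Big)\le\exp\Big(1+d\big(N^{-1}\textstyle\sum_je^{\lambda f_j}-1\big)\Big).$$

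For (b), take $f_j=\operatorname{Re}\,e^{-\mathrm i\alpha}(y_j-r(y))-\varepsilon'/2$ for the four coordinate directions $\alpha$, with $\lambda=\varepsilon'/2$. Hoeffding's lemma bounds the average by $e^{-\varepsilon'^2/8}$.

For (c), take $f_j=\operatorname{Re}\,e^{-\mathrm i\alpha}y_j-\delta+o(1)$ for $\lceil\log N\rceil$ equally spaced $\alpha$, with $\lambda=2\delta$. The circular mean of $e^{\lambda\cos\theta}$ is at most $e^{\lambda^2/4}$, so the average is at most $e^{-\delta^2}+o(1)$. Finally, $1-e^{-\delta^2}\ge0.632\,\delta^2$. ∎

We use Lemma 3 in the following way. Let $y(t)$ be a random trajectory with $|\dot y_j|\le1$. Suppose that, up to a possibly random time $t^*\le T$, it is equidistributed and satisfies, for all $i$,

$$|y(t)-y^{(i)}(t)|\le b^{(i)}(t),\qquad\|b^{(i)}(t)\|_1\le N^{-c},$$

where the states $y^{(i)}(t)$ and the vectors $b^{(i)}(t)$ are independent of row $i$. Then w.h.p., for all $t\le t^*$ and $\delta\in[0.04,1]$,

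$$N^{-1}\#\{j:|(Jy(t))_j|\ge\delta-o(1)\}\le N^{-5\delta^2/8}. \tag{9}$$

To see this, fix $t$ and condition on $y^{(i)}(t)$ and $b^{(i)}(t)$. Parts (a) and (c), with $\varepsilon'$ small, bound the probability that $t\le t^*$ and unit $i$ is counted by $2N^{-0.627\delta^2}$. Now apply Markov's inequality on a fine fixed grid in $\delta$ and a grid of spacing $1/\log N$ in $t$.

***The incoherent stage.*** We compare $x$ with a reference solution $z$ that has no mean field and whose local fields are cut off:

$$\dot z_j=P_{z_j}g_j,\qquad z(0)=x(0).$$

Here $g_j$ is the point nearest to $(Ez)_j$ in the disc of radius $\delta(t)=0.8\,(1.1-t/\log N)$. This choice gives

$$N^{-5\delta(t)^2/8}=N^{-0.484}\Delta(0,t),\qquad \Delta(0,T)=N^{0.483},\qquad\delta(T)=0.04 .$$

The cutoff is 1-Lipschitz. By (3), the difference of two reference solutions therefore obeys the equation of Lemma 1 with $|D_j|\le\delta(t)$. So $z(t)$ is a $Ce^{\gamma t}\Delta(0,t)$-Lipschitz function of $x(0)$ in $\|\cdot\|_2$.

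By rotation symmetry, $r_m(z)$ and $\nu(z)$ have mean zero for each network. A $\lambda$-Lipschitz function of independent uniform phases deviates from its mean by more than $\lambda s/\sqrt N$ with probability at most $4e^{-cs^2}$ [17]. Take $s=\log N$ and a time grid of spacing $1/N$. Then w.h.p. $|r(x(0))|\le N^{-1/2}\log N$, and for all $t\le T$ the state $z(t)$ is equidistributed with

$$|\nu(z(t))|\le CN^{-1/2}\log N\;e^{\gamma t}\Delta(0,t). \tag{10}$$

Let $z^{(i)}$ be the reference solution with unit $i$ clamped at 1. In the equation for $z-z^{(i)}$, set $D_i=W_i=0$ and treat $\dot z_i$ as a forcing term. Lemma 1(b) gives

$$|z-z^{(i)}|\le(2+T)\Delta(0,T)Q^{(i)}e_i .$$

The right side is independent of row $i$ and has $\|\cdot\|_1\le N^{-1/2}$. Hence (9) holds for $z$. Since $r(z)=o(1)$, the fraction of units on which the cutoff acts at time $t$ is at most $N^{-0.484}\Delta(0,t)$.

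Now put $u=x-z$ and $r=r(x)$. By (3),

$$\dot u_j=-\tfrac12\bar g_j(x_j+z_j)u_j+P_{x_j}\big[(Eu)_j+r+(Ez)_j-g_j\big].$$

Form the envelope $\rho$ of $w=r$ with $\rho_0=N^{-0.484+\gamma}$. Take $a=\delta+8\gamma$ while $\delta>\frac12-4\gamma$, and $a=\delta+2\gamma$ afterwards. Then (8) holds.

Let $t_0$ be the first time at which $\rho=\varepsilon_N$, or $T$ if there is none. Up to $t_0$ the state $x$ is equidistributed by (8). So (6) and (10) give $\dot r=r/2+o(1)\rho$. Moreover, $\rho_0e^{\int_0^Ta}\le N^{-0.001+10\gamma}<N^{-\beta}$. Lemma 2 now yields, w.h.p.:

**(I)** *On $[0,t_0]$ the state $x$ is equidistributed and $|r|\le\varepsilon_N$. Once $|r|\ge N^{-\beta}$, it grows at rate $\frac12+o(1)$ until $t_0$. If $t_0<T$, then $|r(t_0)|=\varepsilon_N$.*

***The influence of one unit.*** Let $x^{(i)}$ solve (1) with unit $i$ clamped at 1. It is independent of row $i$ and of $\phi_i(0)$.

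**Lemma 4.** *Let $\delta(t)\in\{0.9,1\}$ be deterministic and piecewise constant. There are vectors $b^{(i)}(t)$, nondecreasing in $t$ and independent of row $i$ and $\phi_i(0)$, with the following property. Suppose that (I) holds, $t\le t_0$ and $\Delta(0,t)\le N^{1-\beta}$. Suppose also that at each time $s\le t$ at most $\Delta(0,s)$ units have $|h_j(s)|>\delta(s)$. Then*

$$|x(t)-x^{(i)}(t)|\le b^{(i)}(t),\qquad\|b^{(i)}(t)\|_1\le N^{-1+6\gamma}\Delta(0,t).$$

*Proof.* Put $u=x-x^{(i)}$ and $w=r(x)-r(x^{(i)})$, and treat coordinate $i$ as forcing. First use (3) with the fields $h_j$ on the diagonal. Move the diagonal terms with $|h_j|>\delta$, each of modulus at most 2, into the forcing.

With $a=\delta+2\gamma$ and $\rho_0=N^{-1+\gamma}$, the bound (8) holds. While $\rho\le\varepsilon_N$, Eq. (7) gives $\dot w=w/2+o(1)\rho$, since clamping contributes only $O(1/N)$. By Lemma 2,

$$\rho(s)\le N^{-1+4\gamma}\Delta(0,s)=:m(s).$$

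This stays below $\varepsilon_N$, so $|w|\le m$ and $\|u\|_1\le Cm$ on $[0,t]$.

Consequently the set $S(s)=\{j\ne i:|(Jx^{(i)})_j|>\delta+\gamma\}$ has density at most $Cm(s)$. Now use (3) with the fields of $x^{(i)}$ on the diagonal, and move the terms in $S(s)$ into the forcing. Lemma 1(b) bounds $|u(t)|$ by

$$b^{(i)}(t)=Q^{(i)}\Big[2e^{\gamma t}\Delta(0,t)e_i+\int_0^te^{\gamma(t-s)}\Delta(s,t)\big(e_i+2\cdot\mathbf 1_{S(s)}+m(s)\mathbf 1\big)ds\Big].$$

This vector has all the stated properties. ∎

Put $T_1=(1-\beta)\log N$. For $\delta\equiv1$ the counting hypothesis is vacuous, and $\|b^{(i)}(t)\|_1\le N^{-0.4\beta}$ for $t\le\min(t_0,T_1)$. So w.h.p. (9) holds for $x$ itself on that interval. Since $\delta-5\delta^2/8\le0.4$, it implies, for $\sigma\le\log N$,

$$N^{-1}\sum_je^{\sigma|h_j|}\le e^{0.4\sigma}+\int_{0.4}^1\sigma e^{\sigma\delta}N^{-5\delta^2/8}\,d\delta\le(1+\sigma)e^{0.4\sigma}. \tag{11}$$

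***Escape from incoherence.*** Fix a typical network. Let $K$ be the set of initial states such that:

- $|r(0)|\le N^{-1/2}\log N$;
- on $[0,T_1]$ the solution is equidistributed and satisfies $|r|\le\varepsilon_N$ and (11);
- $|r(T_1)|\le N^{-\beta}$.

We show that $K$ has probability $o(1)$. Let $\Psi_s$ be the flow of $d\phi_j/ds=-\sin\phi_j$, and put $s_0=N^{-1/2-\beta/4}$.

Suppose that both $x(0)$ and $\Psi_sx(0)$ lie in $K$, with $s_0\le s\le s_0\log N$. Let $u$ be the difference of the two solutions and $w$ the difference of their order parameters. Along $\Psi$ we have $dr/ds=(1-r_2)/2$. Hence $|w(0)|\ge s/3$, while $\|u(0)\|_\infty\le s$.

Take $a=0.45$ and $\rho_0=|w(0)|$. By (3), (11), Lemma 1(c) and Duhamel's formula, $\|u\|_q\le C\rho$. Then (7) and Lemma 2 give

$$|w(T_1)|\ge\tfrac13s_0N^{(1-\beta)/2-o(1)}=N^{-3\beta/4-o(1)}>2N^{-\beta},$$

which contradicts the definition of $K$.

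The sets $\Psi_{ms_0}K$, for integers $0\le m\le\log N$, are therefore disjoint. The field generating $\Psi$ has divergence $-N\operatorname{Re}r$. So on $K$ the Jacobian of each of these maps is

$$\exp O\big(Ns_0\log N\,(N^{-1/2}+s_0)\log N\big)=1+o(1).$$

Thus $K$ has probability at most $2/\log N$. Together with (I), this shows that w.h.p.

$$t_0\le(1+2\beta)\log N,\qquad |r(t_0)|=\varepsilon_N .$$

Apply Lemma 4 again, now with $\delta=0.9$ for $0.5\le t/\log N\le0.9$ and $\delta=1$ elsewhere. The counting hypothesis follows from (9), because $\frac58(0.9)^2>\frac12$. We obtain $\|b^{(i)}(t)\|_1\le N^{-0.035}$ for all $t\le t_0$.

Put $n=\lfloor t_0\rfloor$ and $t_2=n+4\beta\log N$. On $[n,t_2]$ we use the elementary bound $\frac d{dt}|u|\le(I+B^{(i)})|u|+e_i$ for $u=x-x^{(i)}$. Define

$$b^{(i)}=e^{(t_2-n)(I+B^{(i)})}\big(b^{(i)}(n)+Te_i\big).$$

If $4\beta(1+C_0)\le0.01$, then for all $i$

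$$|x(t)-x^{(i)}(t)|\le b^{(i)}\quad(t\le t_2),\qquad\|b^{(i)}\|_1\le N^{-1/50}. \tag{12}$$

For each fixed integer $n$, the vector $b^{(i)}$ is independent of row $i$ and $\phi_i(0)$. Below we fix $n$ and bound the probability that a bad event occurs together with $\lfloor t_0\rfloor=n$ and the preceding estimates. These bounds are all $O(N^{-c})$, so they can be summed over the $O(\log N)$ values of $n$.

***Growth of order.*** Let $\Theta(t)=\int_{t_0}^t|r|$ and fix a large constant $\Theta_0$. Let $M_t$ be the flow of $\dot\zeta=(r-\bar r\zeta^2)/2$ started at time $t_0$. It is a Möbius automorphism of the unit disc, with Lipschitz constant at most $e^{\Theta}$.

While $\Theta\le\Theta_0$ and $t-t_0\le\Theta_0/\varepsilon_N$, Eqs. (3) and (5) give $\|x(t)-M_tx(t_0)\|_2\le C\eta/\varepsilon_N=o(1)$. Since $x(t_0)$ is equidistributed, the mean value property gives $r_m=M_t(0)^m+o(1)$ for $m=1,2$. Thus $r_2=r^2+o(1)$. As $\nu=O(\eta)=o(\varepsilon_N)$, we obtain

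$$\tfrac{d}{dt}|r|=\tfrac12|r|\big(1-|r|^2+o(1)\big).$$

So $|r|$ increases and equals $\tanh(\Theta/2)+o(1)$. Hence $\Theta$ reaches $\Theta_0$ at a time $t_1\le t_0+\Theta_0/\varepsilon_N$.

Write $r=|r|e^{\mathrm i\psi}$, $\theta_j=\phi_j-\psi$, $V=1-|r|$ and $U=N^{-1}\sum_j\sin^2\theta_j\le2V$. Then

$$\tfrac d{dt}|r|\ge|r|U-\sqrt U\|Ex\|_2,\qquad|\dot r|\le\sqrt U+\|Ex\|_2 .$$

For $|r|\ge\frac12$, Eq. (5) therefore gives

$$\dot V\le-U/4+4\eta^2V+N^{-0.8}. \tag{13}$$

Because $\eta^2T=O(1)$, we can choose $\Theta_0$ so that $V+|\dot\psi|\le1/20$ on $[t_1,t_2]$.

Call unit $i$ *regular* if $|h_i-r|\le2\gamma$ on $[0,t_2]$ and $(Jb^{(i)})_i\le N^{-1/100}$. By (12), Markov's inequality, and Lemma 3(b) applied to $x^{(i)}$ on a time grid, a given unit is irregular with probability at most $N^{-c}$.

On $[t_1,t_2]$ a regular unit obeys $\dot\theta_i=-\sin\theta_i+e$ with $|e|\le1/10$. Put $t'=n+2\beta\log N$. Either $|\theta_i-\pi|\le\frac12$ throughout $[t_1,t']$, in which case we call the unit *late*, or $\cos\theta_i\ge0$ throughout $[t'+3,t_2]$.

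To bound the probability of being late, solve $\dot\zeta=P_\zeta(Jx^{(i)})_i$ backward from time $t'$, starting at the point of the circle opposite to $r(x^{(i)}(t'))$. Then $\zeta(0)$ is independent of $\phi_i(0)$.

Suppose $i$ is regular and late. The angle of $\zeta$ relative to $\psi$ obeys the same kind of equation as $\theta_i$, so backward in time it stays within $\frac12$ of $\pi$ on $[t_1,t']$. By (3), the difference $x_i-\zeta$ obeys a scalar linear equation with forcing at most $N^{-1/100}$ and coefficient $-\frac12\bar h_i(x_i+\zeta)$. This coefficient has real part at least $\frac12$ on $[t_1,t']$ and modulus at most $|r|+2\gamma$ on $[0,t_1]$. Since $\int_0^{t_1}|r|=o(\log N)$, integrating backward gives

$$|x_i(0)-\zeta(0)|\le N^{3\gamma}\big(2e^{-(t'-t_1)/2}+TN^{-1/100}\big)\le N^{-\beta/2}.$$

By independence, this has probability at most $N^{-\beta/2}$.

By Markov's inequality, w.h.p. all but a fraction $N^{-c}$ of the units have $\cos\theta_j\ge0$ on $[t'+3,t_2]$. On that interval $U\ge V-2N^{-c}$, so (13) gives $\dot V\le-V/5+N^{-c}$. Hence, for some $c_1\in(0,1/100)$,

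$$\|x(t_2)-e^{\mathrm i\psi(t_2)}\mathbf 1\|_2=\sqrt{2V(t_2)}\le N^{-2c_1}. \tag{14}$$

***A permanent core.*** For $t\ge t_2$, let $\xi$ solve $\dot\xi=P_\xi r$ with $\xi(t_2)=e^{\mathrm i\psi(t_2)}$.

**Lemma 5.** *Let $R\supseteq\Lambda$ be nonempty, with $|R|\le CN^{1-c_1}$. There is a set $\hat R\supseteq R$ with $|\hat R|\le2|R|$, determined by $R$ and the rows outside $R$, with the following property. If $|x_j-\xi|\le2N^{-c_1}$ at time $t_2$ for all $j\notin R$, then $|x_j-\xi|\le\varepsilon$ for all $j\notin\hat R$ and all $t\ge t_2$.*

*Proof.* Let $B_R$ be $B$ with the rows in $R$ set to zero, and put $H=\sum_{\ell=1}^L(2B_R)^\ell$. By (4), $\|B_Rv\|_2\le\eta\|v\|_2+2\|v\|_1$. Iterating gives

$$\|Hv\|_2\le3\eta\|v\|_2+N^{o(1)}\|v\|_1 .$$

In particular, $\|H\mathbf 1_S\|_2=o(1)\|\mathbf 1_S\|_2$ whenever $|S|\le2|R|$.

Start from $S=R$ and repeatedly add the smallest $j\notin S$ with $(H\mathbf 1_S)_j>\varepsilon/4$. If $|S|$ reached $2|R|$, half of its elements would satisfy this inequality, contradicting the last bound. Let $\hat R$ be the final set.

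Put $u=x-\xi\mathbf 1$, and consider times up to the first at which $|u_j|=\varepsilon$ for some $j\notin\hat R$. Then $|r-\xi|\le2\varepsilon$. For $j\notin\hat R$, Eq. (3) gives

$$\dot u_j=D_ju_j+P_{x_j}(Eu)_j,\qquad D_j=-\tfrac12\bar r(x_j+\xi),\qquad\operatorname{Re}D_j\le-\tfrac12 .$$

In integral form, $u=f+\mathcal Ku$, where $|f|\le2\cdot\mathbf 1_{\hat R}+2N^{-c_1}\mathbf 1$ and

$$(\mathcal Ku)_j(t)=\int_{t_2}^te^{\int_s^tD_j}P_{x_j(s)}(Eu(s))_j\,ds\quad(j\notin\hat R),\qquad(\mathcal Ku)_j=0\quad(j\in\hat R).$$

For suprema over time, $\mathcal K$ is dominated entrywise by $2B_R$. It has norm at most $2\eta$ with respect to $\sup_t\|\cdot\|_2$. Iterating $L+1$ times gives, for $j\notin\hat R$,

$$|u_j|\le2(H\mathbf 1_{\hat R})_j+N^{-c_1+o(1)}+2\sqrt N(2\eta)^{L+1}\le\varepsilon/2+o(1).$$

So the value $\varepsilon$ is never reached. ∎

For each $i$, apply Lemma 5 to

$$R^{(i)}=\Lambda\cup\{i\}\cup\big\{j:\ |x^{(i)}_j(t_2)-r(x^{(i)}(t_2))|+b^{(i)}_j>N^{-c_1}\big\}.$$

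Its hypotheses follow from (12) and (14). The set $\hat R^{(i)}$ is independent of row $i$. By Lemma 3(a) and a union bound, w.h.p. $(J\mathbf 1_{\hat R^{(i)}})_i\le\varepsilon$ for every $i$. We have proved, w.h.p.:

**(II)** *For $t\ge t_2$ we have $|r-\xi|\le2\varepsilon$. Every driven unit receives at least a fraction $1-\varepsilon$ of its inputs from the core $\mathcal C=\{j:|x_j(t)-\xi(t)|\le\varepsilon\text{ for all }t\ge t_2\}$.*

***The remaining units.*** By (II), $|h_i-\xi|\le3\varepsilon$ for driven $i$, and $|\dot\xi|\le2\varepsilon$. So the angle $\vartheta_i$ of $x_i$ relative to $\xi$ obeys $\dot\vartheta_i=-\sin\vartheta_i+e$ with $|e|\le5\varepsilon$. It either stays within $6\varepsilon$ of $\pi$ forever or eventually stays within $6\varepsilon$ of $0$. Let $\mathcal O$ be the set of driven units of the first kind. We show that $\mathcal O\neq\emptyset$ occurs only on a null set of initial states.

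Fix the network, a nonempty set $\mathcal O$, and a set $\mathcal C$ disjoint from it that supplies a fraction at least $1-\varepsilon$ of the inputs of every driven unit. Let $\mathcal N$ be the closed set of states whose solutions satisfy, for all $t\ge0$ and $j\in\mathcal C$:

- $\phi_i-\phi_j$ is within $8\varepsilon$ of $\pi$ for $i\in\mathcal O$;
- $\phi_i-\phi_j$ is within $8\varepsilon$ of $0$ for all other driven $i$.

Each exceptional solution lies in such a set at some integer time, and the flow preserves null sets. It therefore suffices to show that $\mathcal N$ is null.

Suppose two points of $\mathcal N$ differ in a single coordinate belonging to $\mathcal O$, by less than $1/10$. The difference $u$ of their lifted phases obeys

$$\dot u_i=\sum_jJ_{ij}c_{ij}(u_j-u_i),\qquad|c_{ij}|\le1 .$$

While $\|u\|_\infty\le1/10$ and $j\in\mathcal C$, we have $c_{ij}\le-0.97$ for $i\in\mathcal O$, and $c_{ij}\ge0.97$ for the other driven $i$.

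Let $M$ and $m$ be the maxima of $|u_i|$ on and off $\mathcal O$. While $m\le M/4$, evaluating the equation at maximizing units gives $\dot M\ge0.7M$ and $\dot m\le2\varepsilon M$. Since $m(0)=0$, we have $m\le3\varepsilon M$ until $M$ reaches $1/10$. At that moment some $i\in\mathcal O$ and $j\in\mathcal C$ have $0.099\le|u_i-u_j|\le0.101$. But membership of both solutions in $\mathcal N$ puts $u_i-u_j$ within $16\varepsilon$ of a multiple of $2\pi$, a contradiction.

So $\mathcal N$ meets each line in that coordinate direction in finitely many points, and it is null by Fubini's theorem. Thus w.h.p. the driven units eventually stay in a moving arc of length $12\varepsilon$. Since $t_2\le(1+6\beta)\log N$ and $\varepsilon$ is arbitrary, this and (II) prove part (iii).

***The two classes.*** In a class II network, two sources evolve autonomously. Rotating the initial phases of one source by $\alpha$ rotates its whole trajectory, so at most one $\alpha$ leads to synchrony. Synchrony therefore has probability zero.

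For class I we use the half-circle theorem [2,3]: if some unit has a directed path to every other unit and all phases lie in an open half circle, then (1) synchronizes. If there is no free unit, part (iii) completes the argument.

Otherwise there is exactly one free unit $o$, and every unit can be reached from it. Set $\phi_o=0$. If the arc containing the driven units misses $\pi$ at some late time, then all phases lie in an open half circle and we are done. If not, all driven phases stay within $12\varepsilon$ of $\pi$ from some integer time on.

Take two solutions of this last kind whose driven phases all differ by the same $\lambda>0$ at that time. Their difference obeys

$$\dot u_i=\sum_{j\ne o}J_{ij}c_{ij}(u_j-u_i)+J_{io}c_{io}u_i,\qquad c_{ij}\in[\tfrac12,1].$$

So $\min_{i\neq o}u_i$ is nondecreasing. If $\mu$ is its value at some time, then afterwards $v_i=u_i-\mu\ge0$ satisfies

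$$\dot v_i\ge-v_i+\tfrac12\sum_{j\ne o}J_{ij}v_j+\tfrac12J_{io}\lambda .$$

Every unit is reachable from $o$, so the minimum gains a fixed positive amount in each unit of time. This contradicts $|u_i|\le24\varepsilon$. By Fubini's theorem this case is also null, which proves (i) for $d\ge(1-o(1))\log N$.

***Location of the transition.*** The number $Z$ of free units is binomial with parameters $N$ and $(1-p)^{N-1}$. If $d-\log N\to-\infty$, then w.h.p. $Z\ge2$ and the network is of class II. Passing to subsequences, this extends (i) to arbitrary $p$.

Now let $d-\log N$ be bounded below. Counting spanning trees, the expected number of weakly connected sets of size $m\in[2,N/2]$ with no incoming connection is at most

$$\sum_m\binom Nm m^{m-2}(2p)^{m-1}(1-p)^{m(N-m)}\le\frac Nd\sum_m\big(2ed\,e^{-d(1-m/N)}\big)^m=o(1).$$

The same holds for sets with no outgoing connection, and w.h.p. no unit is isolated. So every source is either a free unit or has more than $N/2$ units.

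The two kinds of source cannot coexist. Otherwise the units reachable from the free unit would form a weakly connected set of fewer than $N/2$ units with no outgoing connection. Hence w.h.p. the network is of class I exactly when $Z\le1$. If $d-\log N\to\kappa\in(-\infty,\infty]$, then $Z$ converges in law to a Poisson variable of mean $e^{-\kappa}$. Together with (i), this gives (2). ∎
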